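\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\val}{val}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tup}[1]{\langle#1\rangle}

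\title{Intersections of Grounds and the Iterated HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the classes obtained by intersecting set many grounds of the universe. We prove that whenever such an intersection satisfies $\ZF$, the universe is a set-generic extension of it, even if the axiom of choice fails there. It follows that if $V=\HOD$ is forceable, then every iterate $\HOD^\alpha$ is a $\ZF$-ground and every $\HOD^{\alpha+1}$ is a ground. This answers a question of Hamkins and Yao.
\end{abstract}
\maketitle

\section{Introduction}\label{Section:Intro}

This paper is about intersections of grounds, and about the limit stages of the iteration of $\HOD$. Since $\HOD$ need not satisfy $V=\HOD$, it makes sense to let $\HOD^0=V$, to let $\HOD^{\alpha+1}$ be the $\HOD$ of the model $\HOD^\alpha$, and to intersect at limit ordinals. Jech \cite{Jech1975} and Zadro\.zny \cite{Zadrozny} showed that this sequence can descend for transfinitely many steps. The limit stages are troublesome. McAloon showed that choice can fail in $\HOD^\omega$, and Harrington showed that $\HOD^\omega$ need not even be a model of $\ZF$ (see \cite{McAloon,Zadrozny}).

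Hamkins and Yao \cite{HamkinsYao} recently considered the universes over which $V=\HOD$ can be forced by a set forcing. In such a universe each of the finite iterates is a \emph{ground}: an inner model of $\ZFC$ of which $V$ is a set-generic extension. McAloon's example shows that this stops at $\HOD^\omega$. They ask in \cite[Question~18]{HamkinsYao} whether every $\HOD^{\alpha+1}$ is nevertheless a ground, whether the iterates are coinitial in the grounds, and whether their intersection is the mantle. In the discussion leading to the question they also ask whether every $\HOD^\alpha$ is a \emph{$\ZF$-ground}, that is, an inner model of $\ZF$ of which $V$ is a set-generic extension.

By a theorem of Usuba \cite{UsubaDDG}, the intersection of set many grounds contains a ground $M$. If the intersection satisfies $\ZFC$, this already makes it a ground. Without choice it does not. Grigorieff \cite{Grigorieff} proved that the $\ZF$-grounds above $M$ are exactly the models $M(x)$ generated over $M$ by one set, and the Bristol model \cite{Bristol} is a model of $\ZF$ between $L$ and a Cohen extension of $L$ which is not generated by any set. So we need a reason why an intersection of grounds cannot resemble the Bristol model.

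Section~\ref{Section:Grounds} collects the facts that we use about grounds. In Section~\ref{Section:Intersections} we prove the main theorem: if the intersection of set many grounds satisfies $\ZF$, then it is a $\ZF$-ground. The family is arbitrary, and need not be decreasing or even directed. The theorem also applies to the $\kappa$-mantle and to the tail intersection models of \cite{KSZ,LarsonZapletal}. In Section~\ref{Section:HOD} we deduce that when $V=\HOD$ is forceable, every $\HOD^\alpha$ is a $\ZF$-ground and every $\HOD^{\alpha+1}$ is a ground. We also point out that the other two parts of Question~18 have negative answers. Question~20 of \cite{HamkinsYao} is not settled here, and we return to it in the last section.

Our background theory is $\ZFC$, and forcing always means set forcing. An inner model is a transitive model of $\ZF$ containing the ordinals and definable with parameters. For a nonempty set $S$ we write $\Col(\omega,S)$ for the finite partial functions from $\omega$ to $S$, ordered by reverse inclusion. Undefined terms can be found in \cite{Jech2003}.

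\section{Grounds and Intermediate Models}\label{Section:Grounds}

Let $M$ be an inner model and let $x$ be a transitive set. For a transitive $A$ put $X_A=A\cup x\cup\{A,x\}$. The least inner model that includes $M$ and has $x$ as an element is
\[M(x)=\bigcup\{L(X_A)\mid A\in M\text{ is transitive}\}.\]
We will need a uniform way of naming its elements. Suppose that $a=\tup{A,\beta,\varphi,u}$, where $A$ is transitive, $\beta$ is an ordinal, $u$ is a finite sequence from $A\cup\beta$, and $\varphi$ is a formula of the appropriate arity. For $s\in x^{<\omega}$ let
\[F(a,x,s)=\{z\in L_\beta(X_A)\mid L_\beta(X_A)\models\varphi(z,A,x,u,s)\},\]
and let $F$ take the value $\varnothing$ on all other arguments. Every element of $L(X_A)$ is definable there from $X_A$, ordinals, and finitely many members of $X_A$. So by reflection,
\begin{equation}\label{Eq:F}
M(x)=\{F(a,x,s)\mid a\in M,\ s\in x^{<\omega}\}.
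\end{equation}
The function $F$ is defined without parameters, and it is absolute between inner models.

We rely on the following known results.

\begin{fact}\label{Fact:grounds}\leavevmode
\begin{enumerate}
\item {\rm(Laver \cite{Laver} and Woodin; see \cite{Geology}.)} There is a parameter-free definable family of classes $\tup{W_r\mid r\in V}$ whose members are exactly the grounds.
\item {\rm(Usuba \cite{UsubaDDG}.)} For every set $X$ there is a ground contained in $W_r$ for all $r\in X$.
\item {\rm(\cite{Grigorieff}, \cite[Lemma~15.43]{Jech2003}.)} Suppose that $M\models\ZFC$, that $G$ is $M$-generic for a complete Boolean algebra $\BB$ of $M$, and that $M\subseteq W\subseteq M[G]$ is an inner model of $\ZFC$. Then $W=M[G\cap\CC]$ for a complete subalgebra $\CC\in M$ of $\BB$, and $W$ is a ground of $M[G]$.
\item {\rm(Grigorieff \cite{Grigorieff}.)} If $M$ is a ground and $x$ is a transitive set, then $M(x)$ is a $\ZF$-ground.
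\item {\rm(Vop\v{e}nka; see \cite{Grigorieff}.)} If every set is ordinal definable from one fixed set of ordinals, then $\HOD$ is a ground.
\end{enumerate}
\end{fact}

The next two lemmas are known as well. Since they concern models without choice, we include the proofs. The first is Solovay's argument about mutually generic extensions.

\begin{lemma}\label{Lemma:Solovay}
Let $N'\subseteq N$ be inner models, $\QQ\in N'$, and let $g\subseteq\QQ$ be $N$-generic. Then $N\cap N'[g]=N'$.
\end{lemma}
\begin{proof}
Otherwise take $y\in (N\cap N'[g])\setminus N'$ of minimal rank. Then $y\subseteq N'\cap V_\alpha$ for some $\alpha$. Let $\sigma\in N'$ be a name with $\sigma^g=y$, and let $q\in g$ force $\sigma=\check y$ over $N$. We have $y=\{z\in N'\cap V_\alpha\mid q\forces\check z\in\sigma\}$. The forcing relation for atomic formulas is the same in $N$ and in $N'$, so $y\in N'$, a contradiction.
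\end{proof}

\begin{definition}
Let $M$ be a ground and $N\supseteq M$ an inner model. A nonempty set $S\in N$ is a \emph{seed} for $N$ over $M$ if every set in $N$ is contained in the range of a function $h\in N$ such that $\dom h\subseteq A\times S$ for some $A\in M$.
\end{definition}

This is a form of Blass's axiom of small violations of choice \cite{Blass}. For the relation between that axiom and the models $M(x)$, see \cite{UsubaLS,KaragilaSchilhan}.

\begin{lemma}\label{Lemma:seed}
Let $S$ be a seed for $N$ over a ground $M$.
\begin{enumerate}
\item If $g\subseteq\Col(\omega,S)$ is $V$-generic, then $N[g]$ is a ground of $V[g]$.
\item $N=M(x)$ for some transitive set $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A\in M$ the set $A\times S$ can be well-ordered in $N[g]$, and hence so can every set in $N$. Every set in $N[g]$ is the image of a subset of a set of names that belongs to $N$. So $N[g]\models\ZFC$. As $M\subseteq N[g]\subseteq V[g]$ and $V[g]$ is a generic extension of $M$, Fact~\ref{Fact:grounds}(3) gives the first assertion. It also gives a filter $K$ such that $N[g]=M[K]$.

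Let $\tau\in N$ be a name with $\tau^g=K$, and let $x\in N$ be transitive with $S,\tau\in x$. Then $M(x)\subseteq N\subseteq M[K]\subseteq M(x)[g]$, and Lemma~\ref{Lemma:Solovay} shows that $N=M(x)$.
\end{proof}

\section{Intersections of Grounds}\label{Section:Intersections}

\begin{theorem}\label{Theorem:intersection}
Let $M$ be a ground, let $\tup{x_i\mid i\in I}$ be a family of transitive sets indexed by a nonempty set, and let $N=\bigcap_{i\in I}M(x_i)$. The following are equivalent:
\begin{enumerate}
\item $N$ is an inner model.
\item $N\cap V_\alpha\in N$ for every $\alpha$.
\item $N=M(x)$ for some transitive set $x$.
\item $N$ is a $\ZF$-ground.
\end{enumerate}
\end{theorem}

The proof is a variant of the familiar counting of isomorphism types of names. We cover $N$ by pieces of bounded size, indexed by elements of $M$, and sort these pieces into set many types. Two pieces of the same type are related by a bijection which each $M(x_i)$ can compute by itself, so the bijection lies in $N$. One piece of each type will then give us a seed.

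\begin{proof}
The class $N$ is transitive and closed under the G\"odel operations. So it is an inner model if and only if each of its subsets is contained in one of its elements \cite[Theorem~13.9]{Jech2003}, and the equivalence of (1) and (2) follows. Fact~\ref{Fact:grounds}(4) shows that (3) implies (4), and (4) trivially implies (1). By Lemma~\ref{Lemma:seed}, it remains to assume (2) and find a seed for $N$ over $M$.

Write $N_i=M(x_i)$ and $V=M[G]$, where $G\subseteq\PP\in M$ is generic. Fix an infinite cardinal $\theta\geq|\PP|^M$ and a list $\tup{\tup{i_\xi,s_\xi}\mid\xi<\theta}$, possibly with repetitions, of all the pairs $\tup{i,s}$ with $i\in I$ and $s\in x_i^{<\omega}$. For $a\in M$ and $\xi<\theta$ let
\[\val(a,\xi)=F(a,x_{i_\xi},s_\xi).\]
By \eqref{Eq:F}, $N_i=\{\val(a,\xi)\mid a\in M,\ i_\xi=i\}$.

Choose a $\PP$-name in $M$ for the sequence $\tup{\tup{x_{i_\xi},s_\xi}\mid\xi<\theta}$. Using this name we can refer to $\val$ in the forcing language, and define in $M$ the class function
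\[e(a,b)=\{\tup{p,\xi,\eta}\in\PP\times\theta\times\theta\mid p\forces\val(\check a,\check\xi)=\val(\check b,\check\eta)\}.\]
The forcing theorem gives
\begin{equation}\label{Eq:e}
\val(a,\xi)=\val(b,\eta)\iff\exists p\in G\ \tup{p,\xi,\eta}\in e(a,b).
\end{equation}

Say that a function $T\in M$ with domain $\theta$ is \emph{closed} if the following holds for all $a\in\rng T$ and all $\tup{p,\xi,\eta}\in\PP\times\theta\times\theta$: if there is $b\in M$ with $\tup{p,\xi,\eta}\in e(a,b)$, then there is such a $b$ in $\rng T$. Each $a$ needs at most $\theta$ witnesses. So by closing off $\omega$ times inside $M$, we see that every element of $M$ is in the range of a closed function.

For a closed $T$ let
\[Y_i(T)=\{F(T(\zeta),x_i,s)\mid\zeta<\theta,\ s\in x_i^{<\omega}\}=\{\val(T(\zeta),\xi)\mid\zeta<\theta,\ i_\xi=i\},\]
and let $Y(T)=\bigcap_{i\in I}Y_i(T)$. The \emph{type} of $T$ is the function $\tup{\zeta,\zeta'}\mapsto e(T(\zeta),T(\zeta'))$ on $\theta\times\theta$. We isolate the two properties of these notions that we need.

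\begin{lemma}\label{Lemma:pieces}
If $T$ is closed and $i\in I$, then $Y(T)=Y_i(T)\cap N$. Consequently $N$ is the union of the sets $Y(T)$, for $T$ closed.
\end{lemma}
\begin{proof}[Proof of Lemma]
Since $Y_j(T)\subseteq N_j$ for every $j$, we have $Y(T)\subseteq Y_i(T)\cap N$. For the converse, let $y=\val(T(\zeta),\xi)$ be in $N$, and fix $j\in I$. As $y\in N_j$, there are $b\in M$ and $\eta$ with $i_\eta=j$ and $y=\val(b,\eta)$. By \eqref{Eq:e} there is $p\in G$ with $\tup{p,\xi,\eta}\in e(T(\zeta),b)$. Since $T$ is closed, $\tup{p,\xi,\eta}\in e(T(\zeta),T(\zeta'))$ for some $\zeta'<\theta$. Using \eqref{Eq:e} again, $y=\val(T(\zeta'),\eta)\in Y_j(T)$. Hence $y\in Y(T)$.

Finally, each $y\in N$ has the form $F(a,x_i,s)$ with $a\in M$. If $T$ is closed and $a\in\rng T$, then $y\in Y_i(T)\cap N=Y(T)$.
\end{proof}

\begin{lemma}\label{Lemma:types}
If $T$ and $T'$ are closed and have the same type, then there is a bijection $\pi_{T,T'}\colon Y(T)\to Y(T')$ such that
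\[\pi_{T,T'}\bigl(F(T(\zeta),x_i,s)\bigr)=F(T'(\zeta),x_i,s)\]
whenever $i\in I$, $\zeta<\theta$, $s\in x_i^{<\omega}$ and $F(T(\zeta),x_i,s)\in Y(T)$.
\end{lemma}
\begin{proof}[Proof of Lemma]
By \eqref{Eq:e} and the equality of the types,
\[\val(T(\zeta),\xi)=\val(T(\zeta'),\eta)\iff\val(T'(\zeta),\xi)=\val(T'(\zeta'),\eta).\]
So $\val(T(\zeta),\xi)\mapsto\val(T'(\zeta),\xi)$ is a well-defined bijection from $\bigcup_iY_i(T)$ to $\bigcup_iY_i(T')$. It maps $Y_i(T)$ onto $Y_i(T')$ for each $i$. Being injective, it maps $Y(T)$ onto $Y(T')$. Let $\pi_{T,T'}$ be its restriction to $Y(T)$.
\end{proof}

We can now define the seed. The types form a set in $M$, so there is a set $R\in M$ of closed functions which contains exactly one function of each type that occurs. For a closed $T$, let $T^*$ be the member of $R$ of the same type. Put
\[S=\{\tup{T,y}\mid T\in R,\ y\in Y(T)\}.\]
Fix $\alpha$ such that $Y(T)\subseteq V_\alpha$ for all $T\in R$, and let $i\in I$. The sequence $\tup{Y_i(T)\mid T\in R}$ is in $N_i$ because $F$ is absolute, and $N\cap V_\alpha\in N_i$ by (2). By Lemma~\ref{Lemma:pieces},
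\[S=\{\tup{T,y}\mid T\in R,\ y\in Y_i(T)\cap (N\cap V_\alpha)\}\in N_i.\]
This holds for every $i$, so $S\in N$.

Let $A\in M$ be any set of closed functions. For $T\in A$ and $y\in Y(T^*)$ define
\[h_A(T,\tup{T^*,y})=\pi_{T^*,T}(y).\]
Then $\dom h_A\subseteq A\times S$ and $\rng h_A=\bigcup_{T\in A}Y(T)$. We claim that $h_A\in N$. Fix $i\in I$. The restriction of $T\mapsto T^*$ to $A$ is in $M$, and $S\in N_i$, so $\dom h_A\in N_i$. Since $Y(T^*)\subseteq Y_i(T^*)$, Lemma~\ref{Lemma:types} shows that on this domain
\[h_A(T,\tup{T^*,y})=z\iff\exists\zeta<\theta\ \exists s\in x_i^{<\omega}\ \bigl(y=F(T^*(\zeta),x_i,s)\ \wedge\ z=F(T(\zeta),x_i,s)\bigr).\]
The right-hand side is absolute and its parameters are in $N_i$. Thus $h_A\in N_i$ for every $i$, which proves the claim.

By Lemma~\ref{Lemma:pieces} and collection, any set in $N$ is contained in $\rng h_A$ when $A$ is the set of all closed functions of rank below a large enough ordinal. In particular $S\neq\varnothing$, and $S$ is a seed for $N$ over $M$.
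\end{proof}

\begin{corollary}\label{Corollary:grounds}
Let $X$ be a nonempty set and $N=\bigcap_{r\in X}W_r$. Suppose that $N\cap V_\alpha\in W_r$ for all $\alpha$ and all $r\in X$, or equivalently that $N\models\ZF$. Then $N=M(x)$ for some ground $M$ and transitive set $x$, and $N$ is a $\ZF$-ground.
\end{corollary}
\begin{proof}
By Fact~\ref{Fact:grounds}(2) there is a ground $M$ below all the $W_r$ with $r\in X$. By Fact~\ref{Fact:grounds}(3) each of them is $M(x_r)$, where $x_r$ is the transitive closure of $\{K_r\}$ for some $M$-generic filter $K_r$. Now apply Theorem~\ref{Theorem:intersection}.
\end{proof}

\begin{remark}
The conclusion cannot be improved, because every model $N=M(x)$ over a ground $M$ becomes an intersection of two grounds after forcing. Indeed, $S=x^{<\omega}$ is a seed for $N$ by \eqref{Eq:F}. If $g\times g'$ is $V$-generic for $\Col(\omega,S)\times\Col(\omega,S)$, then $N[g]$ and $N[g']$ are grounds of $V[g\times g']$ by Lemma~\ref{Lemma:seed}, and $N[g]\cap N[g']=N$ by Lemma~\ref{Lemma:Solovay}.
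\end{remark}

We give three applications before turning to $\HOD$. The \emph{$\kappa$-mantle} is the intersection of the grounds from which $V$ is obtained by a forcing of size less than $\kappa$. There are only set many such grounds, and when $\kappa$ is a strong limit their intersection satisfies $\ZF$ \cite{UsubaExtendible}. Lietz \cite{Lietz} showed that it need not satisfy choice.

\begin{corollary}
If $\kappa$ is a strong limit cardinal, then the $\kappa$-mantle is a $\ZF$-ground.\qed
\end{corollary}

The models in the next corollary arise in the study of the equivalence relation $E_1$ \cite{KSZ,LarsonZapletal}. They are known to satisfy $\ZF$, and the case of Cohen reals is analyzed by Shani in \cite{Shani}.

\begin{corollary}
Let $M$ be a ground and let $\tup{a_n\mid n<\omega}$ be any sequence of sets of ordinals. Then the model $N=\bigcap_{n<\omega}M[\tup{a_m\mid m\geq n}]$ has the form $M(x)$.
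\end{corollary}
\begin{proof}
Each model in the intersection is a generic extension of $M$, so it can define $M$. It can then define $N$ from its own tail of the sequence. Hence clause (2) of Theorem~\ref{Theorem:intersection} holds.
\end{proof}

\begin{corollary}
The Bristol model is not the intersection of any family of inner models of $\ZFC$ of the Cohen extension $L[c]$, nor of set many models of the form $L(x)$ with $x\in L[c]$.
\end{corollary}
\begin{proof}
It satisfies $\ZF$ and is not of the form $L(x)$ \cite{Bristol}. By Fact~\ref{Fact:grounds}(3), $L[c]$ has only set many inner models of $\ZFC$, and they all have the form $L(x)$. So Theorem~\ref{Theorem:intersection} applies in both cases.
\end{proof}

\section{Iterating HOD}\label{Section:HOD}

It is convenient to replace the forceability of $V=\HOD$ by a consequence which passes easily between models:
\begin{equation}\tag{$*$}
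\text{there is a set $p$ such that every set is ordinal definable from $p$.}
\end{equation}
The following lemma is folklore; compare \cite{Grigorieff,HamkinsYao}.

\begin{lemma}\label{Lemma:star}
If $V[G]$ is a generic extension of $V$, then $(*)$ holds in $V$ if and only if it holds in $V[G]$. In particular, $(*)$ holds if $V=\HOD$ is forceable. If $(*)$ holds, then $\HOD$ is a ground.
\end{lemma}
\begin{proof}
Let $G\subseteq\PP$. Suppose that $p$ witnesses $(*)$ in $V$, and that $V=W_r$ as computed in $V[G]$. Every set in $V[G]$ is the value of a name from $V$, so $\tup{p,r,G}$ witnesses $(*)$ in $V[G]$.

Conversely, suppose that $\dot p^G$ witnesses $(*)$ in $V[G]$. For each $y\in V$ there are a condition $q$ and an ordinal $\xi$ such that $q$ forces $\check y$ to be the $\xi$-th element in the canonical enumeration of $\OD_{\dot p}$. This defines $y$ in $V$ from $\PP$, $\dot p$, $q$ and $\xi$. So if $\lhd$ is a well-ordering of $\PP$, then $\tup{\PP,\dot p,\lhd}$ witnesses $(*)$ in $V$.

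For the last assertion, code the witness by a set of ordinals and apply Fact~\ref{Fact:grounds}(5).
\end{proof}

This takes care of the finite iterates. To continue past a limit stage, we have to compute $\HOD$ inside a model where choice may fail.

\begin{lemma}\label{Lemma:successor}
Assume $(*)$. If $M$ is a ground, $x$ is transitive and $N=M(x)$, then $\HOD^N$ is a ground.
\end{lemma}
\begin{proof}
Let $\lambda$ be a limit ordinal above the rank of $x$, and let $S=N\cap V_\lambda$. Then $x^{<\omega}\subseteq S$, so $S$ is a seed for $N$ over $M$ by \eqref{Eq:F}. Let $g\subseteq\Col(\omega,S)$ be $V$-generic. By Lemma~\ref{Lemma:seed}, $N[g]$ is a ground of $V[g]$. By Lemma~\ref{Lemma:star}, $(*)$ passes from $V$ to $V[g]$ and from there to $N[g]$. So $K=\HOD^{N[g]}$ is a ground of $N[g]$, and hence of $V[g]$.

In $N$ the forcing $\Col(\omega,S)$ is definable from $\lambda$, and the permutations of $\omega$ witness that it is weakly homogeneous. Therefore every set of ordinals in $K$ is an ordinal definable element of $N$. Since $K\models\ZFC$, each of its elements is coded by such a set, and so $K\subseteq\HOD^N$. We now have four models of $\ZFC$,
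\[K\subseteq\HOD^N\subseteq V\subseteq V[g],\]
the last of which is a generic extension of the first. By Fact~\ref{Fact:grounds}(3), $V$ is a generic extension of $K$. A second application of the same fact shows that $\HOD^N$ is a ground of $V$.
\end{proof}

The iteration of $\HOD$ is a recursion on proper classes, and by Harrington's example it cannot be carried out in $\ZFC$ alone. So its existence is a part of the next theorem.

\begin{theorem}\label{Theorem:HOD}
Assume $(*)$; for instance, assume that $V=\HOD$ is forceable. Then the sequence $\tup{\HOD^\alpha\mid\alpha\in\Ord}$ exists and is definable without parameters. For every ordinal $\alpha$:
\begin{enumerate}
\item $\HOD^\alpha=M(x)$ for some ground $M$ and transitive set $x$. In particular, $\HOD^\alpha$ is a $\ZF$-ground.
\item $\HOD^{\alpha+1}$ is a ground.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a sequence $\tup{\tup{r_\beta,x_\beta}\mid\beta\leq\alpha}$, with each $x_\beta$ transitive, an \emph{$\alpha$-iteration} if the inner models $H_\beta=W_{r_\beta}(x_\beta)$ satisfy
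\[H_0=V,\qquad H_{\beta+1}=\HOD^{H_\beta}\ \text{ for }\beta<\alpha,\qquad H_\delta=\bigcap_{\beta<\delta}H_\beta\ \text{ for limit }\delta\leq\alpha.\]
By Fact~\ref{Fact:grounds}(1) this is a first-order property of the sequence. An induction on $\beta$ shows that any two iterations give the same model $H_\beta$, and we denote this model by $\HOD^\beta$. It is enough to prove that an $\alpha$-iteration exists for every $\alpha$. Definability and (1) are then immediate, using Fact~\ref{Fact:grounds}(4), and (2) follows from Lemma~\ref{Lemma:successor}.

We prove by induction on $\alpha$ that every ground of $V$, including $V$ itself, satisfies ``there is an $\alpha$-iteration''. This is again a first-order statement about $\alpha$. Every ground satisfies $(*)$, and a ground of a ground is a ground. So it suffices to produce an $\alpha$-iteration in $V$ from the induction hypothesis, since the same argument can then be run inside each ground.

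The case $\alpha=0$ is trivial, and the successor step is Lemma~\ref{Lemma:successor}. Let $\alpha$ be a limit ordinal. The models $\HOD^\beta$ for $\beta<\alpha$ are defined and decreasing, and each $\HOD^{\beta+1}$ is a ground by Lemma~\ref{Lemma:successor}. Thus
\[N=\bigcap_{\beta<\alpha}\HOD^\beta=\bigcap_{\beta<\alpha}\HOD^{\beta+1}\]
is an intersection of set many grounds. We verify the hypothesis of Corollary~\ref{Corollary:grounds}.

Fix $\beta<\alpha$, let $U=\HOD^{\beta+1}$, and let $\delta\leq\alpha$ be such that $\beta+1+\delta=\alpha$. By the induction hypothesis $U$ has its own $\gamma$-iteration for every $\gamma<\delta$, so the sequence $\tup{(\HOD^\gamma)^U\mid\gamma<\delta}$ is definable in $U$. Neither the $\HOD$ of an inner model nor an intersection of classes depends on the universe in which it is computed. So by induction on $\gamma<\delta$ we have $(\HOD^\gamma)^U=\HOD^{\beta+1+\gamma}$. It follows that $N=\bigcap_{\gamma<\delta}(\HOD^\gamma)^U$ is a definable class of $U$, and therefore $N\cap V_\rho\in U$ for every $\rho$.

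Corollary~\ref{Corollary:grounds} now gives $r$ and a transitive $x$ with $N=W_r(x)$. Choose for each $\beta<\alpha$ a pair representing $\HOD^\beta$, and append $\tup{r,x}$. The result is an $\alpha$-iteration.
\end{proof}

Recall that the \emph{mantle} is the intersection of all grounds. Assuming $(*)$, we can compare it with the class $\HOD^\infty=\bigcap_{\alpha\in\Ord}\HOD^\alpha$, which is definable by the theorem.

\begin{corollary}\label{Corollary:infinity}
Assume $(*)$. Then $\HOD^\infty$ is an inner model of $\ZFC$ which contains the mantle, and exactly one of the following holds:
\begin{enumerate}
\item The iteration is eventually constant, and $\HOD^\infty$ is a ground satisfying $V=\HOD$.
\item The iteration is strictly decreasing, and $\HOD^\infty$ contains no ground.
\end{enumerate}
\end{corollary}
\begin{proof}
$\HOD^\infty$ is the intersection of the grounds $\HOD^{\beta+1}$, so it contains the mantle. As in the last proof, it is definable in each of these grounds. So it contains its own rank initial segments, and it is an inner model. Given $y\in\HOD^\infty$, consider the set of well-orderings of $y$ that belong to $\HOD^{\beta+1}$. These sets are nonempty and they decrease with $\beta$, so they are eventually constant. Hence $y$ has a well-ordering in $\HOD^\infty$.

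If $\HOD^\alpha=\HOD^{\alpha+1}$ for some $\alpha$, then the iteration is constant from $\alpha$ on, and (1) follows from Theorem~\ref{Theorem:HOD}. Otherwise the iteration yields a proper class of distinct grounds above $\HOD^\infty$. By Fact~\ref{Fact:grounds}(3) there are only set many grounds above any given ground, so (2) holds.
\end{proof}

\begin{remark}
The iterates need not be coinitial in the grounds, and $\HOD^\infty$ need not be the mantle. Jensen \cite{Jensen} constructed a set-generic extension $L[a]$ of $L$ in which $a$ is a nonconstructible $\Pi^1_2$ singleton. That model satisfies $V=\HOD$, so all of its iterates are equal to $L[a]$. But $L$ is a proper ground, and it is the mantle. This answers the remaining two parts of \cite[Question~18]{HamkinsYao}.
\end{remark}

\section{Some Questions}

The first question is \cite[Question~20]{HamkinsYao}. In a model giving a positive answer, the second alternative of Corollary~\ref{Corollary:infinity} would have to hold in every ground.

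\begin{question}
Is it consistent that $V=\HOD$ is forceable, and yet it fails in every ground?
\end{question}

We saw that every model $M(x)$ over a ground is an intersection of grounds in some generic extension. The intersections produced by iterating $\HOD$ are much more canonical.

\begin{question}
Which models of the form $L(x)$, with $x$ in a generic extension of $L$, occur as $\HOD^\omega$ in some generic extension of $L$?
\end{question}

The proof of Theorem~\ref{Theorem:intersection} needs $I$ to be a set, in order to bound the number of types.

\begin{question}
Let $M$ be a ground. Which inner models above $M$ are intersections of a proper class of models of the form $M(x)$?
\end{question}

\end{document}
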